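\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}\def\bbR{\mathbb{R}}\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}\def\bbS{\mathbb{S}}\def\bbA{\mathbb{A}}
\def\Loc{\mathbf{Loc}}\def\Reg{\mathbf{Reg}}\def\Open{\mathbf{Open}}
\def\Pr{\mathbf{Pr}}\def\Alg{\mathbf{Alg}}\def\Vec{\mathbf{Vec}}
\def\Rep{\mathbf{Rep}}\def\Mod{\mathbf{Mod}}\def\QCoh{\mathbf{QCoh}}
\def\Shv{\mathbf{Shv}}\def\VV{\mathbf{V}}\def\WW{\mathbf{W}}
\def\AAA{\mathfrak{A}}\def\AAAA{\boldsymbol{\mathfrak{A}}}
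\def\MMMM{\boldsymbol{\mathfrak{M}}}
\def\LLL{\mathfrak{L}}\def\YYY{\mathfrak{Y}}
\def\D{\mathcal{D}}\def\O{\mathcal{O}}\def\C{\mathscr{C}}\def\E{\mathcal{E}}
\def\Bun{\mathrm{Bun}^{\flat}_G}\def\Sing{\mathrm{Sing}}\def\Weyl{\mathrm{Weyl}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Aut{\mathrm{Aut}}
\def\dd{\mathrm{d}}\def\id{\mathrm{id}}\def\op{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\bicolim}{bicolim}
\newcommand\und[1]{\underline{#1}}
\newcommand\ovr[1]{\overline{#1}}

\title{Descent for categorified quantum gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper proves that Fredenhagen's universal category reconstructs the global content of two classes of non-topological quantum gauge theories from local data. For the gauging of an algebraic quantum field theory by an affine group scheme $G$, on any connected manifold or globally hyperbolic spacetime, it is shown under a mild generation hypothesis to be the category of twisted representations over the stack of flat $G$-bundles. Quantum Maxwell theory with structure group $U(1)$ is constructed as a $2$-categorical algebraic quantum field theory in every dimension $m\geq 2$ and is shown to be the extension of its restriction to diamonds. The extension recovers magnetic flux quantization, Aharonov-Bohm observables and the global Gauss law. The Lorentzian results rest on a general theorem that reduces descent on a spacetime to descent on its Cauchy surfaces.
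\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:intro}Introduction and summary}
Fredenhagen's universal algebra \cite{Fre} extends an algebraic quantum field theory (AQFT) from topologically trivial regions to arbitrary spacetimes. For gauge theories it gives the wrong answer. Applied to the local observables of the electromagnetic field \cite{DL,FL}, it has no observables that detect flat connections and it does not quantize magnetic flux, whereas the global algebra built from differential cohomology \cite{BeSS} does both. The cause is that bundles are glued by finite gauge transformations, which gauge invariant observables have forgotten.

Benini, Perin, Schenkel and Woike \cite{BPSW} proposed to repair this by replacing algebras with locally presentable linear categories. The resulting theories are called {\em 2AQFTs}, and their local-to-global extension $J_!$ is called {\em Fredenhagen's universal category}. The proposal depends on whether $J_!$ produces the correct global theory. This was verified in \cite[Example 6.4]{BPSW} for the pure finite gauge theory on the circle. For the gauging $\AAA^G$ of a general AQFT $\AAA$, the computation of $J_!(\AAA^G)(\bbS^1)$ and its relation to M\"uger's twisted representations \cite{Mueger} were left open \cite[Example 6.6]{BPSW}. Moreover, the framework has lacked an example with a propagating gauge field. See \cite{BSreview} for a survey and \cite{BPS} for models on graphs.

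The closest earlier descent results that see finite gauge transformations are either topological or classical. Locally constant theories can be treated by factorization homology \cite{AF,BZFN,BZBJ}, and a cochain version of Dijkgraaf-Witten theory is treated in \cite{BSW}. In Lorentzian signature, \cite{BCS,ACP} relate locally constant prefactorization algebras on Minkowski spacetime to little disk operads. For structure group $U(1)$, the global observables are recovered by a homotopy colimit in \cite{BSS}, but without field equations or quantization.

The aim of this paper is to prove descent for quantum gauge theories with local degrees of freedom. There are two difficulties. Without local constancy, the excision property of factorization homology is not available. And on a spacetime, $J_!$ only uses families of {\em causally} disjoint regions, which need not form a Weiss cover, so that the descent theory of factorization algebras \cite{CG} does not apply.

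In Section \ref{sec:Cauchy} we remove the second difficulty in a model-independent way. Theorem \ref{theo:Cauchy} and Corollary \ref{cor:Cauchy} show that an additive theory with the time-slice property satisfies Fredenhagen descent whenever it satisfies Weiss descent on Cauchy surfaces. The proof regards the theory as a sheaf on a space of Cauchy surfaces.

In Section \ref{sec:orbifold} we solve the open problem of \cite{BPSW}, for every connected manifold or spacetime $M$ and every affine group scheme $G$. Under a mild hypothesis on $\AAA$, which cannot be dropped, Theorem \ref{theo:twisted} identifies $J_!(\AAA^G)(M)$ with the modules over a sheaf of twisted universal algebras on the stack of flat $G$-bundles. For finite $G$ and finitely generated $\pi_1(M)$ it reads
\begin{equation}
J_!(\AAA^G)(M)\,\simeq\,\prod_{[P]}\Aut(P)\text{-}\Mod_{J_!(\AAA_P)(M)}\quad,
\end{equation}
where $P$ runs over the principal $G$-bundles and $\AAA_P$ is the theory twisted by $P$. This has a consequence for ordinary AQFTs: in the Hopf-Galois case, the universal algebra of the fixed point theory is $\prod_{[P]}J_!(\AAA_P)(M)^{\Aut(P)}$. On the circle, this is an algebraic counterpart of the description of the representations of an orbifold conformal net by M\"uger \cite{Mueger} and Mar\'in-Salvador \cite{Marin}. On spacetimes it accounts for all modules over the universal algebra. That $\pi_1(M)$ gives rise to sectors was first shown by Brunetti and Ruzzi \cite{BR}, for representations satisfying a selection criterion.

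In Section \ref{sec:Maxwell} we construct a 2AQFT $\MMMM$ on all globally hyperbolic spacetimes of dimension $m\geq 2$ that describes quantum Maxwell theory with structure group $U(1)$. It satisfies the time-slice axiom and does not come from an ordinary AQFT. Theorem \ref{theo:Maxwell} states that it is the extension of its restriction to diamonds,
\begin{equation}
J_!\,J^\ast(\MMMM)\,\simeq\,\MMMM\quad.
\end{equation}
It even suffices to use the diamonds subordinate to any open cover. The extension contains the Wilson loops and the flux quantization that the universal algebra misses. It also imposes the global Gauss law: the charged sectors, which are present on every diamond, vanish on a connected spacetime exactly when its Cauchy surfaces are compact.

Section \ref{sec:prelim} fixes our conventions and Appendix \ref{app:Cauchy} contains the Lorentzian geometry. As in \cite{BPSW}, our setting is algebraic, so we make no statements about positivity or normality of representations. Propagating non-Abelian gauge fields are not treated.

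%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:prelim}Universal categories and Weiss diagrams}
Let $\bbK$ be a field of characteristic zero. A 2AQFT is a weak prefactorization algebra with values in the symmetric monoidal $2$-category $(\Pr_\bbK,\boxtimes)$ of locally presentable $\bbK$-linear categories and co-continuous linear functors \cite[Definition 3.3]{BPSW}. Its truncation $\pi$ is the AQFT of endomorphism algebras of the pointings. The left adjoint $\iota$ of $\pi$ assigns categories of right modules, and the 2AQFTs in its essential image are called {\em truncated} \cite[Section 4]{BPSW}.

We work in two geometric settings:
\begin{itemize}
\item[(E)] $M$ is a manifold of dimension $m\geq 1$. A {\em region} is an open subset, and regions are {\em orthogonal} if they are disjoint.
\item[(L)] $M\in\Loc$ is an oriented and time-oriented globally hyperbolic Lorentzian manifold of dimension $m\geq 2$. A {\em region} is a causally convex open subset, and regions are {\em orthogonal} if they are causally disjoint.
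\end{itemize}
Regions may be empty or disconnected. They form a poset $\Reg(M)$. We write $N\Subset U$ if $\ovr{N}$ is a compact subset of $U$. In setting (L), an inclusion of regions is {\em Cauchy} if the smaller one contains a Cauchy surface of the larger one. A functor has the {\em time-slice property} if it inverts Cauchy inclusions.

A {\em cell} is a region diffeomorphic to $\bbR^m$, i.e.\ a disk or a diamond. We fix any set $\D$ of cells that is a basis of the topology of $M$. Let $\D^\otimes$ be the poset of finite sets $\und{U}=\{U_1,\dots,U_n\}$, $n\geq 0$, of mutually orthogonal members of $\D$. We identify $\und{U}$ with the region $\bigcup_i U_i$. For a 2AQFT $\AAAA$ on $\D$, Fredenhagen's universal category is
\begin{equation}\label{eqn:Fred}
J_!(\AAAA)(M)\,=\,\bicolim_{\und{U}\in\D^\otimes}\ \AAAA(U_1)\boxtimes\cdots\boxtimes\AAAA(U_n)\quad.
\end{equation}
If $\D$ consists of all cells, this is the extension of \cite[Section 6]{BPSW}, since the slice category used there is equivalent to $\D^\otimes$. The bicolimit is the bilimit of the diagram of right adjoints \cite[Lemma 2.5]{BCJF}. The same formula in $\Alg_\bbK$ defines the universal algebra $J_!(\AAA)(M)$ of an AQFT $\AAA$. Since $\pi$ commutes with restriction, we have $J_!\,\iota\simeq\iota\,J_!$.

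We regard $\Pr_\bbK$ as an $\infty$-category by discarding non-invertible $2$-morphisms. Limits and colimits of spaces and of chain complexes are always meant in the homotopical sense. A map of spaces is {\em $k$-connected} if its homotopy fibers are $(k-1)$-connected. We use two standard facts.
\begin{itemize}
\item[(F1)] For a topological space $Z$, let $\Shv(Z)$ be the $\infty$-category of hypercomplete sheaves of spaces. Equivalences and $k$-connected maps in $\Shv(Z)$ are detected on stalks. The singular complex of open subsets extends to a colimit preserving functor $\Sing$ from $\Shv(Z)$ to spaces, see \cite[Theorem 1.3]{DI} and \cite[Section A.3]{HA}. This functor preserves $k$-connected maps, because its right adjoint preserves truncated maps. On a manifold all sheaves are hypercomplete \cite[Section 7.2]{HTT}.
\item[(F2)] A functor $u$ from spaces to a cocomplete $\infty$-category that preserves sifted colimits is left Kan extended from finite sets \cite[Proposition 5.5.8.15]{HTT}. Thus $u(Y)\simeq\int^{T}Y^T\otimes u(T)$, where the coend runs over finite sets $T$.
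\end{itemize}

\begin{defi}
A {\em Weiss diagram} on a manifold $S$ is a map of posets $\omega:I\to\Open(S)$ such that $\{i\in I: T\subseteq\omega(i)\}$ is weakly contractible for every finite, possibly empty, subset $T\subseteq S$.
\end{defi}

For a Weiss diagram, the colimit of the $\omega(i)^n$ in $\Shv(S^n)$ has contractible stalks and is therefore terminal. Hence every homotopy cosheaf on $S$, and every functor $\Sing(-)^n$, sends Weiss diagrams to colimits. For non-commutative targets we need the following form of the usual fragmentation argument.

\begin{lem}\label{lem:fragment}
Let $\Gamma$ be a cosheaf of Abelian groups on $S$, $\omega$ a Weiss diagram and $\phi_i:\Gamma(\omega(i))\to\Pi$ a compatible family of homomorphisms to a group. Any $a\in\Gamma(\omega(i))$ and $b\in\Gamma(\omega(j))$ admit finite decompositions $a=\sum_r a_r$ and $b=\sum_s b_s$ such that, for each $(r,s)$, the elements $\phi_i(a_r)$ and $\phi_j(b_s)$ lie in the image of a single $\phi_k$.
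\end{lem}
\begin{proof}
The elements $a$ and $b$ come from open sets with compact closures $K\subseteq\omega(i)$ and $K'\subseteq\omega(j)$. Given $(x,y)\in K\times K'$, choose $k$ with $x,y\in\omega(k)$. Join $i$ to $k$ by a zigzag of indices whose open sets contain $x$, and let $O_{xy}$ be the intersection of these open sets. Then $\phi_i$ and $\phi_k$ agree on $\Gamma(O_{xy})$. In the same way we obtain $O'_{xy}\ni y$ such that $\phi_j$ and $\phi_k$ agree on $\Gamma(O'_{xy})$. By Lebesgue's lemma, $K$ and $K'$ have finite open covers $\{O_r\}$ and $\{O'_s\}$ such that each $O_r\times O'_s$ lies in some $O_{xy}\times O'_{xy}$. Decompose $a$ and $b$ along these covers.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:Cauchy}Descent from Cauchy surfaces}
In this section we work in setting (L). By \cite{BS05} we can write $M=\bbR\times S$ such that the first coordinate $t$ is a Cauchy temporal function and the lines $\bbR\times\{x\}$ are future directed and timelike. We write $J_M=J^+_M\cup J^-_M$ for the union of causal future and past.

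Let $\C$ be the set of bounded continuous functions $f:S\to\bbR$ whose graph $\Sigma_f\subseteq M$ is acausal, endowed with the supremum metric. Each $\Sigma_f$ is a Cauchy surface, because $t$ takes all real values on every inextendible causal curve. For an open subset $O\subseteq S$ and a region $U$, we set
\begin{subequations}
\begin{align}
D_f(O)\,&:=\,\{p\in M\,:\,J_M(p)\cap\Sigma_f\subseteq\bbR\times O\}\quad,\\
O_f(U)\,&:=\,\{x\in S\,:\,(f(x),x)\in U\}\quad,\\
U_f\,&:=\,U\cap D_f(O_f(U))\quad.
\end{align}
\end{subequations}
Thus $D_f(O)$ is the Cauchy development of the part of $\Sigma_f$ above $O$, and $U_f$ is the part of $U$ determined by data on $U\cap\Sigma_f$. Note that $M_f=M$. The following facts are proven in Appendix \ref{app:Cauchy}.

\begin{propo}\label{prop:geometry}
\begin{itemize}
\item[(a)] For fixed $f$, every union of sets of the form $D_f(O)$ is a region. If $N$ is a region with $\Sigma_f\cap(\bbR\times O)\subseteq N\subseteq D_f(O)$, then $N\subseteq D_f(O)$ is Cauchy and the projection $N\to O$ is a homotopy equivalence.
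\item[(b)] For a compact subset $K$ of a region $U$, the set
\[
\C(K,U)\,:=\,\{f\in\C: K\subseteq U_f\}\,=\,\{f\in\C: J_M(K)\cap\Sigma_f\subseteq U\}
\]
is open and contractible.
\item[(c)] Every finite acausal set that is disjoint from $J_M(K)$ lies on $\Sigma_f$ for some $f\in\C(K,U)$.
\end{itemize}
\end{propo}

The regions $N\Subset U$ form a directed set with union $U$. We call a functor $F$ on $\Reg(M)$ {\em additive} if $\colim_{N\Subset U}F(N)\to F(U)$ is an equivalence for all $U$.

\begin{theo}\label{theo:Cauchy}
Let $\VV$ be a compactly generated $\infty$-category, $F:\Reg(M)\to\VV$ an additive functor and $\chi:I\to\Reg(M)$ a diagram. If
\begin{equation}\label{eqn:spatial}
\colim_{i\in I}F(\chi(i)_f)~\longrightarrow~F(M)
\end{equation}
is an equivalence for every $f\in\C$, then so is
\begin{equation}\label{eqn:global}
\colim_{i\in I}F(\chi(i))~\longrightarrow~F(M)\quad.
\end{equation}
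If $\VV$ is the $\infty$-category of spaces, the same holds with ``$k$-connected'' in place of ``an equivalence''.
\end{theo}
\begin{proof}
For a relatively compact region $N$ and any region $U$, consider $\C_{N,U}:=\{f\in\C:N\Subset U_f\}$. This set decreases with $N$ and increases with $U$. By Proposition \ref{prop:geometry} (b) it is open and contractible if $N\Subset U$, and it is empty otherwise. Regarding it as a sheaf on $\C$, we define a functor
\begin{equation}
\mathcal{F}:\Reg(M)\longrightarrow\Shv(\C)\otimes\VV~~,\quad
\mathcal{F}(U)\,:=\,\int^{N}\C_{N,U}\otimes F(N)\quad,
\end{equation}
where the coend runs over the poset of relatively compact regions.

Both the stalk at $f$ and the functor $\Sing$ from (F1) preserve colimits, so they can be applied under the coend. The stalk of $\C_{N,U}$ at $f$ is a point if $N\Subset U_f$ and is empty otherwise. The space $\Sing(\C_{N,U})$ is contractible if $N\Subset U$ and is empty otherwise. Additivity therefore gives equivalences
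\begin{equation}
\mathcal{F}(U)_f\,\simeq\,\colim_{N\Subset U_f}F(N)\,\simeq\,F(U_f)\quad,\qquad
\Sing\,\mathcal{F}(U)\,\simeq\,\colim_{N\Subset U}F(N)\,\simeq\,F(U)\quad,
\end{equation}
which are natural in $U$. Hence the map $\colim_i\mathcal{F}(\chi(i))\to\mathcal{F}(M)$ has the maps \eqref{eqn:spatial} as its stalks, and $\Sing$ sends it to \eqref{eqn:global}.

It remains to see that stalks detect equivalences in $\Shv(\C)\otimes\VV$. Writing $\VV^\omega$ for the compact objects, this is the $\infty$-category of finite limit preserving functors $(\VV^{\omega})^\op\to\Shv(\C)$. Since stalks preserve finite limits, they are computed by post-composition. So the claim follows from (F1), as does the statement about $k$-connected maps.
\end{proof}

\begin{cor}\label{cor:Cauchy}
Let $F:\Reg(M)\to\VV$ be additive and have the time-slice property. Suppose that $\colim_i F(D_f\,\omega(i))\to F(M)$ is an equivalence for all $f\in\C$ and all Weiss diagrams $\omega$ on $S$. Then
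\begin{equation}
\colim_{\und{U}\in\D^\otimes}F(\und{U})~\longrightarrow~F(M)
\end{equation}
is an equivalence. For functors to spaces, the same holds for $k$-connected maps.
\end{cor}
\begin{proof}
A finite subset of $\Sigma_f$ is acausal and the causal relation of $M$ is closed. Such a subset therefore has arbitrarily small neighborhoods in $\D^\otimes$, so the members of $\D^\otimes$ containing it form a codirected poset. This shows that $\und{U}\mapsto O_f(\und{U})$ is a Weiss diagram. By Proposition \ref{prop:geometry} (a), the inclusion $\und{U}_f\subseteq D_f(O_f(\und{U}))$ is Cauchy. Now apply Theorem \ref{theo:Cauchy}.
\end{proof}

\begin{rem}\label{rem:cosheaf}
If $\Gamma$ is a (homotopy) cosheaf on $M$ with the time-slice property, then $\Gamma\circ D_f$ is a (homotopy) cosheaf on $S$. Indeed, $D_f$ preserves finite intersections, and $\bigcup_i D_f(O_i)\subseteq D_f(\bigcup_i O_i)$ is a Cauchy inclusion of regions by Proposition \ref{prop:geometry} (a).
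\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:orbifold}Orbifold 2AQFTs and twisted sectors}
In this section $M$ is connected, in either setting, and $G$ is an affine group scheme over $\bbK$. Let $\AAA$ be a $G$-equivariant AQFT on $\D$, i.e.\ an AQFT with values in the algebras in $\Rep_\bbK(G)$. Its {\em gauging} is the 2AQFT $\AAA^G(U)=G\text{-}\Mod_{\AAA(U)}$, whose factorization products are tensor products followed by induction of modules \cite[Section 5]{BPSW}. Writing $\AAA(\und{U}):=\bigotimes_i\AAA(U_i)$, and $G^{\und{U}}$ for the product of one copy of $G$ for each member of $\und{U}$, we have
\begin{equation}\label{eqn:orbifoldcolimit}
J_!(\AAA^G)(M)\,\simeq\,\bicolim_{\und{U}\in\D^\otimes}\ G^{\und{U}}\text{-}\Mod_{\AAA(\und{U})}\quad.
\end{equation}

\subsection{The pure gauge theory}
Let $\Bun(M)\simeq\Hom(\pi_1(M),G)/\!/G$ be the stack of flat $G$-bundles, i.e.\ of maps from the fundamental groupoid of $M$ to $\mathbf{B}G$. Restriction of bundles defines maps $p_{\und{U}}:\Bun(M)\to\mathbf{B}G^{\und{U}}$. In setting (E), the next result is the familiar computation of factorization homology with coefficients in $\Rep_\bbK(G)$, cf.\ \cite{AF,BZFN,BZBJ}.

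\begin{propo}\label{prop:pure}
The functors $p_{\und{U}}^\ast$ induce an equivalence
\[
\bicolim_{\und{U}\in\D^\otimes}\Rep_\bbK(G^{\und{U}})\,\simeq\,\QCoh\big(\Bun(M)\big)\quad.
\]
\end{propo}
\begin{proof}
For every finite set $T$ we have $\colim_{\und{U}}\Sing(\und{U})^T\simeq\Sing(M)^T$. In setting (E) this holds because $\D^\otimes$ is a Weiss diagram on $M$. In setting (L) it follows from Corollary \ref{cor:Cauchy} for $F=\Sing(-)^T$ and Proposition \ref{prop:geometry} (a).

For a space $Y$, let $u(Y)$ be the colimit of the constant $Y$-shaped diagram with value $\Rep_\bbK(G)$, formed in commutative algebras in $\Pr_\bbK$. On finite sets, $u(T)=\Rep_\bbK(G)^{\boxtimes T}\simeq\Rep_\bbK(G^T)$. As a functor to $\Pr_\bbK$, $u$ preserves sifted colimits. By (F2) and the first paragraph, our bicolimit is $u(\Sing M)$.

It remains to show that the canonical symmetric monoidal functor from $u(\Sing M)$ to $\QCoh(\Bun(M))$ is an equivalence. After choosing a base point, both sides are algebras under $\Rep_\bbK(G)$, and the target is $G\text{-}\Mod_B$ for $B=\O(\Hom(\pi_1(M),G))$. Let $\Phi:\Rep_\bbK(G)\to\mathbf{E}$ be any morphism of commutative algebras in $\Pr_\bbK$. Its extensions to $u(\Sing M)$ are the homomorphisms $\pi_1(M)\to\Aut^\otimes(\Phi)$. Its extensions to $G\text{-}\Mod_B$ are the algebra maps $\Phi(B)\to\mathbf{1}_{\mathbf{E}}$.

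The Hopf algebra $\O(G)$ with the conjugation action is the coend $\int^W W^\ast\otimes W$ over finite dimensional representations. Hence $\Aut^\otimes(\Phi)$ is the group of algebra maps $\Phi(\O(G))\to\mathbf{1}_{\mathbf{E}}$, as in \cite[Section 8]{Deligne}. The algebra $B$ is the quotient of $\bigotimes_{\gamma\in\pi_1(M)}\O(G)$ by the relations that define a homomorphism, and $\Phi$ preserves this presentation. So the two sets of extensions agree.
\end{proof}

\subsection{The general case}
The assignment $U\mapsto p_U^\ast\AAA(U)$ is an AQFT with values in $\QCoh(\Bun(M))$. Its fiber at a flat bundle $P$ is the {\em twisted theory} $\AAA_P(U)=P(U)\times_G\AAA(U)$, where $P(U)$ is the torsor of flat sections over $U$. Its universal algebra is the colimit
\begin{equation}
\bbA(M)\,:=\,\colim_{\und{U}\in\D^\otimes}\ p_{\und{U}}^\ast\AAA(\und{U})
\end{equation}
of algebras in $\QCoh(\Bun(M))$. Since pullbacks are monoidal and co-continuous, the fiber of $\bbA(M)$ at $P$ is $J_!(\AAA_P)(M)$. The functors $V\mapsto p_{\und{U}}^\ast V\otimes_{p_{\und{U}}^\ast\AAA(\und{U})}\bbA(M)$ induce a functor
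\begin{equation}\label{eqn:comparison}
J_!(\AAA^G)(M)~\longrightarrow~\Mod_{\bbA(M)}\big(\QCoh(\Bun(M))\big)\quad,
\end{equation}
which sends the pointing to $\bbA(M)$.

\begin{defi}
A cell $U_0\in\D$ is {\em extendable} if $U_0\Subset U_1$ for some $U_1\in\D$. The theory $\AAA$ is {\em tame} if each $\AAA(U)$ is generated by the images of the $\AAA(U_0)$ with $U_0\subseteq U$ extendable.
\end{defi}

Every theory generated by smeared local fields is tame, by a partition of unity. If $\D$ is the set of non-dense intervals in $\bbS^1$, as is customary for conformal nets, then every theory is tame.

\begin{theo}\label{theo:twisted}
For every tame $G$-equivariant AQFT $\AAA$, the functor \eqref{eqn:comparison} is an equivalence.
\end{theo}
\begin{proof}
We first reduce the claim to the statement that local observables commute with all holonomies. We then prove this statement by moving the end points of paths.

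\smallskip
\textit{Step 1: Reduction.} For $\und{U}\neq\emptyset$, let $R_{\und{U}}$ be the affine scheme of flat $G$-bundles on $M$ that are trivialized over $\und{U}$. Then $\Bun(M)\simeq R_{\und{U}}/\!/G^{\und{U}}$. A sheaf $V\in\QCoh(\Bun(M))$ is thus a $G^{\und{U}}$-equivariant $\O(R_{\und{U}})$-module $V_{\und{U}}$, whose underlying representation is $p_{\und{U}\ast}V$. An inclusion $\und{U}\subseteq\und{U}'$ gives a group map $\Delta:G^{\und{U}'}\to G^{\und{U}}$ and a map $R_{\und{U}'}\to R_{\und{U}}$. Pullback of sections
\begin{equation}\label{eqn:r}
r\,:\,V_{\und{U}}~\longrightarrow~V_{\und{U}}\otimes_{\O(R_{\und{U}})}\O(R_{\und{U}'})\,=\,V_{\und{U}'}
\end{equation}
is the counit that exhibits $V_{\und{U}}$ as the coinduced representation $\Delta_\ast V_{\und{U}'}$.

The right adjoint of a transition functor in \eqref{eqn:orbifoldcolimit} sends a module $V'$ to $\Delta_\ast V'$, with the unique equivariant $\AAA(\und{U})$-action for which the counit is linear. We compute \eqref{eqn:orbifoldcolimit} as the bilimit of these right adjoints and apply Proposition \ref{prop:pure} to the underlying representations. An object of $J_!(\AAA^G)(M)$ is then a sheaf $V$ with a {\em local action}: an equivariant $\AAA(\und{U})$-module structure on each $V_{\und{U}}$, such that all maps \eqref{eqn:r} are $\AAA(\und{U})$-linear. Morphisms are the maps of sheaves that preserve these structures.

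On the other hand, an $\bbA(M)$-module structure on $V$ is a compatible family of $p_{\und{U}}^\ast\AAA(\und{U})$-module structures. Since the image of \eqref{eqn:r} generates $V_{\und{U}'}$ over $\O(R_{\und{U}'})$, this is the same as a local action in which each $\AAA(\und{U})$ commutes with $\O(R_{\und{U}})$. The right adjoint of \eqref{eqn:comparison} is the inclusion of this full subcategory. We must therefore show that every local action has this commutation property.

Fix a local action and cells $U_0\Subset U_1$ in $\D$. For $\und{U}\supseteq U_0$, call a $G^{\und{U}}$-stable subspace $H\subseteq\O(R_{\und{U}})$ {\em good} if it commutes on $V_{\und{U}}$ with the image $A_0$ of $\AAA(U_0)$ in $\AAA(\und{U})$. By tameness, it suffices to prove that $\O(R_{\und{U}})$ is good for all $\und{U}\supseteq U_0$.

\smallskip
\textit{Step 2: An invariance principle.} Suppose that $U_0\subseteq\und{U}\subseteq\und{U}'$ and that every member of $\und{U}'$ contains a member of $\und{U}$. We claim that
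\begin{equation}\label{eqn:principle}
H\text{ is good}\quad\Longleftrightarrow\quad\text{the image of $H$ in $\O(R_{\und{U}'})$ is good}\quad.
\end{equation}
The commutator is a $G^{\und{U}}$-equivariant map $c:V_{\und{U}}\otimes A_0\otimes H\to V_{\und{U}}=\Delta_\ast V_{\und{U}'}$. By adjunction, $c=0$ if and only if $r\circ c=0$. The map $R_{\und{U}'}\to R_{\und{U}}$ is a closed immersion, cut out by the triviality of the holonomies inside the members of $\und{U}'$. Hence $r$ is surjective. As $r$ intertwines both actions, $r\circ c=0$ is equivalent to the vanishing of the commutator on $V_{\und{U}'}$. This proves \eqref{eqn:principle}. In particular, $\O(R_{\und{U}})$ is good if and only if $\O(R_{\und{U}'})$ is.

\smallskip
\textit{Step 3: One cell.} In setting (E) let $\Omega:=M\setminus\ovr{U_0}$ and $\Sigma:=M$. In setting (L) let $\Omega:=M\setminus J_M(\ovr{U_0})$ and $\Sigma:=\Sigma_f$ for any $f\in\C(\ovr{U_0},U_1)$. In both cases $\Omega$ is open, and $\Sigma$ is a deformation retract of $M$ that meets $U_1$ and is contained in $U_1\cup\Omega$.

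Let $\gamma$ be a path from a point of $U_0$ to a point $y\in U_1\cup\Omega$. We associate with it $\und{U}=\{U_1\}$ if $y\in U_1$, or $\und{U}=\{U_0,B\}$ with $y\in B\subseteq\Omega$ if $y\in\Omega$. The holonomy along $\gamma$ is a map $R_{\und{U}}\to G$. Pulling back $\O(G)$ along it gives a stable subspace $H_\gamma\subseteq\O(R_{\und{U}})$. Any two distinct choices of $\und{U}$ contain a common $\{U_0,B'\}$ with $y\in B'$, so by \eqref{eqn:principle} the goodness of $H_\gamma$ does not depend on the choice.

The holonomy does not change when the end point moves within its cell. Hence, for a path $\gamma$ in $U_1\cup\Omega$, the goodness of $H_{\gamma|[0,s]}$ is locally constant in $s$. At $s=0$ this subspace consists of the constants, so $H_\gamma$ is good. Every element of $\pi_1(M)$ is represented by a loop in $U_1\cup\Sigma$, and the subspaces $H_\gamma$ of these loops generate $\O(R_{U_1})$. Therefore $\O(R_{U_1})$ is good.

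\smallskip
\textit{Step 4: Several cells.} Given a finite subset $Y\subseteq\Sigma\cap\Omega$, choose mutually orthogonal cells $y\in B_y\subseteq\Omega$ in $\D$. Call $Y$ good if $\O(R_{\und{U}})$ is good for $\und{U}=\{U_0\}\cup\{B_y:y\in Y\}$. By Step 2 this does not depend on the choice of cells. For the same reason, the goodness of $\{y_1,\dots,y_k\}$ is locally constant on $(\Sigma\cap\Omega)^k$, including at tuples with repeated entries.

If $Y\subseteq U_1$, we can choose $B_y\subseteq U_1$, so $Y$ is good by Steps 2 and 3. Every component of $\Sigma\cap\Omega$ meets $U_1$, since otherwise it would be a proper open and closed subset of the connected space $\Sigma$. Hence every $Y$ is good.

Finally, let $\und{U}\supseteq U_0$ be arbitrary. Let $Y\subseteq\Omega$ consist of one point from each member of $\und{U}$ that does not contain $U_0$. In setting (L), Proposition \ref{prop:geometry} (c) allows us to choose $f$ with $Y\subseteq\Sigma$. Then $Y$ is good. Choosing the cells $B_y$ inside $\und{U}$ and applying Step 2, we conclude that $\O(R_{\und{U}})$ is good.
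\end{proof}

\begin{rem}
Tameness cannot be dropped. Let $\D$ consist of all intervals in $\bbS^1$ and let $G=\bbZ_2$ act trivially. Set $\AAA(I_0)=\bbK[x]$ for one dense interval $I_0$ and $\AAA(I)=\bbK$ for all other intervals. A local action on $V$ is then an arbitrary $G$-equivariant endomorphism of $V_{I_0}$, and this need not commute with the holonomy around $\bbS^1$.
\end{rem}

\subsection{Finite groups and fixed point theories}
If $G$ is a finite group and $\pi_1(M)$ is finitely generated, then $\Bun(M)$ is the finite groupoid of principal $G$-bundles. Theorem \ref{theo:twisted} specializes as follows.

\begin{cor}\label{cor:finite}
For tame $\AAA$, finite $G$ and finitely generated $\pi_1(M)$, there is an equivalence
\[
J_!(\AAA^G)(M)\,\simeq\,\prod_{[P]}\Aut(P)\text{-}\Mod_{J_!(\AAA_P)(M)}\quad,
\]
where $[P]$ runs over the isomorphism classes of principal $G$-bundles on $M$.
\end{cor}

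\begin{ex}
Let $M=\bbS^1$ and let $P_g$ be the bundle with holonomy $g\in G$. A module over $J_!(\AAA_{P_g})(\bbS^1)$ is a vector space with an action $\varrho_{\tilde I}$ of $\AAA(I)$ for each lift $\tilde I\subset\bbR$ of each interval $I$. These actions are compatible with inclusions, commute for disjoint intervals of $\bbS^1$ and satisfy $\varrho_{\tilde I+2\pi}=\varrho_{\tilde I}\circ g$. This is the algebraic form of a $g$-twisted representation \cite{Mueger,Marin}. Hence $J_!(\AAA^G)(\bbS^1)$ is the $G$-equivariantization of the direct sum over $g\in G$ of the categories of $g$-twisted representations. This answers the question in \cite[Example 6.6]{BPSW}.
\end{ex}

Let $\AAA^G_0=\pi(\AAA^G)$ be the ordinary AQFT of $G$-invariants.

\begin{cor}\label{cor:fixed}
Suppose that $\AAA$ is tame and that $\AAA^G$ is truncated. Then the category of modules over the universal algebra $J_!(\AAA^G_0)(M)$ is equivalent to that of $\bbA(M)$-modules, and $J_!(\AAA^G_0)(M)$ is the algebra of global sections of $\bbA(M)$. In the situation of Corollary \ref{cor:finite},
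\begin{equation}
J_!(\AAA^G_0)(M)\,\cong\,\prod_{[P]}J_!(\AAA_P)(M)^{\Aut(P)}\quad.
\end{equation}
\end{cor}
\begin{proof}
We have $\iota\,J_!(\AAA^G_0)\simeq J_!\,\iota(\AAA^G_0)\simeq J_!(\AAA^G)$. Apply Theorem \ref{theo:twisted} and take endomorphisms of the pointings.
\end{proof}

For finite $G$, the theory $\AAA^G$ is truncated if and only if all extensions $\AAA^G_0(U)\subseteq\AAA(U)$ are Hopf-Galois \cite[Theorem 5.11]{BPSW}. This holds for outer actions on simple algebras. Indeed, the skew group algebra is then simple \cite[Theorem 2.3]{Montgomery}, so that the averaging idempotent is full.

\begin{ex}
Let $\AAA$ be the quantized real Klein-Gordon field over $\bbK=\bbC$, with $\bbZ_2$ acting by a sign. It is tame, and $\AAA^{\bbZ_2}$ is truncated by \cite[Remark 5.14]{BPSW}. The theory $\AAA_P$ is the restriction to cells of the CCR algebras $\mathfrak{CCR}_P$ of the Klein-Gordon operator on the flat real line bundle associated with $P$.

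The functor $\mathfrak{CCR}_P:\Reg(M)\to\Alg_\bbC$ satisfies the hypotheses of Corollary \ref{cor:Cauchy}. Additivity and the time-slice property are standard. Its generators, the test sections modulo the field equation, form a cosheaf on each $\Sigma_f$ by Remark \ref{rem:cosheaf}. The commutation relations are bilinear, so Lemma \ref{lem:fragment} shows that they hold in the colimit over any Weiss diagram. Thus $J_!(\AAA_P)(M)\cong\mathfrak{CCR}_P(M)$, and for finitely generated $\pi_1(M)$ we obtain
\begin{equation}
J_!(\AAA^{\mathrm{even}})(M)\,\cong\,\prod_{P\in H^1(M;\bbZ_2)}\mathfrak{CCR}_P(M)^{\mathrm{even}}\quad.
\end{equation}
The local even observables therefore produce exactly the twisted fields of Isham \cite{Isham}.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:Maxwell}The Maxwell 2AQFT}
We now turn to a propagating gauge field. In this section we work in setting (L), with $\bbK=\bbC$. We fix a real number $\lambda\neq 0$, which combines $\hbar$ and the coupling constant.

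\subsection{Construction}
Let $\langle a,b\rangle=\int_M a\wedge\ast b$, let $\delta$ be the formal adjoint of $\dd$, and let $E$ be the retarded minus advanced propagator of $\Box=\delta\dd+\dd\delta$. On compactly supported forms, $\Box$ is injective, while $E$ is skew-adjoint, commutes with $\dd$ and $\delta$, and satisfies $E\,\Box=0$, see e.g.\ \cite{BGP}. The linear observables of gauge theory with structure group $\bbR$ form the chain complex \cite{BBS}
\begin{equation}
\YYY(M)\,:=\,\Big(\Omega^0_c(M)\xleftarrow{~\delta~}\Omega^1_c(M)\xleftarrow{~\delta\dd~}\Omega^1_c(M)\xleftarrow{~\dd~}\Omega^0_c(M)\Big)\quad,
\end{equation}
which we place in degrees $0,\dots,3$.

To pass to structure group $U(1)$, we compare it with integral chains by means of currents, in the spirit of \cite{HLZ}. Let $\E_k(M)$ be the compactly supported currents dual to $\Omega^k(M)$, and let $C_k(M)$ be the smooth singular chains with integer coefficients. The complex $\E(M)$ computes $H_\bullet(M;\bbR)$ and receives a map from $C(M)$ by integration. It also receives a chain map $\kappa:\YYY(M)\to\E(M)$, given in degrees $0,1,2,3$ by
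\[
\rho\mapsto\langle\rho,-\rangle\quad,\qquad j\mapsto\langle j,-\rangle\quad,\qquad a\mapsto\langle\dd a,-\rangle\quad,\qquad \chi\mapsto 0\quad.
\]
By de Rham's theorem, $\kappa$ is bijective on $H_0$ and surjective on $H_1$. It is zero on $H_2$, because $\delta\dd a=0$ implies $\Box\dd a=0$ and hence $\dd a=0$. We define $\LLL(M)$ as the homotopy pullback
\begin{equation}
\LLL_k(M)\,:=\,\YYY_k(M)\oplus C_k(M)\oplus\E_{k+1}(M)\quad,\qquad
\partial(y,c,s)\,:=\,(\partial y,\,\partial c,\,\kappa y-c-\partial s)\quad.
\end{equation}
The elements with $c=0$ form a subcomplex $\LLL'(M)$, whose homology vanishes in degrees $\leq 0$. There is an exact sequence
\begin{equation}\label{eqn:ses}
0\longrightarrow\LLL'(M)\longrightarrow\LLL(M)\longrightarrow C(M)\longrightarrow 0\quad.
\end{equation}

For $x\in\LLL_0$, $u,u'\in\LLL_1$ and $v\in\LLL_2$, with $\YYY$-components $\rho$, $j$, $j'$ and $a$, we set
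\begin{equation}
\tau(u,u')\,:=\,\lambda\,\langle j,Ej'\rangle\quad,\qquad\theta(x,v)\,:=\,\lambda\,\langle\rho,E\delta a\rangle\quad.
\end{equation}
Up to normalization, these are the components of the Poisson structure of \cite{BBS}. The form $\tau$ is antisymmetric, and $E\,\Box=0$ implies
\begin{equation}\label{eqn:identities}
\tau(u,\partial v)\,=\,-\theta(\partial u,v)\quad,\qquad\theta(x,\partial w)\,=\,0\quad\text{for }w\in\LLL_3\quad.
\end{equation}

\begin{defi}\label{def:Maxwell}
The {\em Weyl category} $\WW(M)$ is the $\bbC$-linear category whose objects are the $0$-cycles of $\LLL(M)$. The space of morphisms $x\to x'$ is spanned by symbols $W_x(u)$, for $u\in\LLL_1(M)$ with $\partial u=x'-x$, subject to
\begin{equation}\label{eqn:Gauss}
W_x(u+\partial v)\,=\,e^{\frac{i}{2}\theta(x+x',v)}\,W_x(u)\quad,\qquad v\in\LLL_2(M)\quad.
\end{equation}
Composition is given by
\begin{equation}\label{eqn:Weyl}
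W_{x'}(u')\circ W_x(u)\,=\,e^{\frac{i}{2}\tau(u',u)}\,W_x(u+u')\quad.
\end{equation}
We define $\MMMM(M)\in\Pr_\bbC$ as the category of linear functors $\WW(M)^\op\to\Vec_\bbC$.
\end{defi}

The composition is associative because $\tau$ is bilinear, and it respects \eqref{eqn:Gauss} by the first identity in \eqref{eqn:identities}.

The pairings $\tau$ and $\theta$ are preserved by pushforward along $\Loc$-morphisms, and they vanish on causally disjoint supports. Hence, for mutually causally disjoint morphisms $M_i\to N$, the sum of the pushforwards defines a linear functor $\bigotimes_i\WW(M_i)\to\WW(N)$. It is an isomorphism if $N$ is the disjoint union of the $M_i$. These functors form a strict prefactorization algebra. Their co-continuous extensions make $\MMMM$ a 2AQFT on $\Loc$, pointed by the object $x=0$. We call it the {\em Maxwell 2AQFT}.

\begin{rem}
On a cell $U$ the chains and currents can be dropped. The complex $\LLL(U)$ is quasi-isomorphic to
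\[
\Big\{\rho\in\Omega^0_c(U):\textstyle\int_U\ast\rho\in\bbZ\Big\}\xleftarrow{~\delta~}\Omega^1_c(U)\big/\delta\dd\Omega^1_c(U)\quad.
\]
Its terms are the smooth characters of the gauge group $C^\infty(U,U(1))$ and of the solutions of Maxwell's equation, cf.\ \cite{BSS} for the off-shell version. For $\lambda=0$, Definition \ref{def:Maxwell} thus gives the modules over the algebra of characters of solutions that are graded by the characters of the gauge group. These are the quasi-coherent sheaves on the solution stack, in this algebraic model.

For $\lambda\neq 0$, the object $\rho$ is a smeared external charge and $W_\rho(j)$ is a smeared Wilson line. Relation \eqref{eqn:Gauss} is Maxwell's equation with a source proportional to $\dd E\rho$. Such charge transporting Weyl operators were studied on Minkowski spacetime in \cite{BCRV}.
\end{rem}

The truncation $\pi(\MMMM)(M)=\End(0)$ is the algebraic Weyl algebra $\Weyl(H_1\LLL(M))$ of the Abelian group $H_1\LLL(M)$ with the form $\tau$. The long exact sequence of the homotopy pullback gives
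\begin{equation}\label{eqn:observables}
0\longrightarrow\frac{H_2(M;\bbR)}{\mathrm{im}\,H_2(M;\bbZ)}\longrightarrow H_1\LLL(M)\longrightarrow H_1\YYY(M)\times_{H_1(M;\bbR)}H_1(M;\bbZ)\longrightarrow 0\quad.
\end{equation}
These are smooth characters on differential cohomology, of the kind quantized in \cite{BeSS}. Consider a $U(1)$-bundle with connection, with $\bbR/\bbZ$-valued holonomy $h$ and normalized curvature $F$ satisfying $\delta F=0$. A cycle $(j,\gamma,\sigma)\in\LLL_1(M)$ evaluates on it to $h(\gamma)+\sigma(F)\in\bbR/\bbZ$, and boundaries evaluate to zero. The cycles $(\delta b,0,\langle b,-\rangle)$, for $b\in\Omega^2_c(M)$, detect $F$, and every integral $1$-cycle occurs as some $\gamma$. Hence $H_1\LLL(M)$ separates the gauge classes of solutions on all bundles.

\begin{propo}\label{prop:sectors}
Let $M$ be connected. If its Cauchy surfaces are non-compact, then
\[
\MMMM(M)\,\simeq\,\prod_{q\in\bbZ}\Mod_{\Weyl(H_1\LLL(M))}\quad,
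\]
with the pointing in the factor $q=0$. If they are compact, then only the factor $q=0$ is present. In particular, $\MMMM$ is not truncated.
\end{propo}
\begin{proof}
By \eqref{eqn:ses}, the total charge $q(x)=\int_M\ast\rho$ identifies $H_0\LLL(M)$ with $\bbZ$. Objects of equal charge are isomorphic, and there are no non-zero morphisms between objects of different charge. It remains to compute $\End(x)$. For a $2$-cycle $v$ with $\YYY$-component $a$, we have $\dd E\delta a=E\,\Box a=0$. So $E\delta a$ is a constant function supported in $J_M(\mathrm{supp}\,a)$.

If $S$ is non-compact, this constant is zero. Then $\partial v\mapsto e^{i\theta(x,v)}$ is a well-defined character of the $1$-boundaries. Since $U(1)$ is divisible, it extends to a character $\psi$ of the $1$-cycles. The map $W_x(u)\mapsto\psi(u)\,W_0(u)$ is an isomorphism $\End(x)\cong\End(0)$.

If $S$ is compact, choose a smooth function $\chi(t)$ that is $0$ for $t\leq 0$ and $1$ for $t\geq 1$. Then $v=(s\,\dd\chi,0,0)$ is a $2$-cycle for every $s\in\bbR$, and $E\delta\dd\chi=\chi-(\chi-1)=1$. Relation \eqref{eqn:Gauss} gives $\id_x=e^{i\lambda s\,q(x)}\,\id_x$ for all $s$. Hence $\End(x)=0$ unless $q(x)=0$.
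\end{proof}

\subsection{Descent}
Our strategy is to write $\MMMM(M)$ as a category of twisted local systems on a space, and then to prove descent for this space. Let $X(M)$ and $X'(M)$ be the simplicial Abelian groups that correspond under Dold-Kan to the connective truncations of $\LLL(M)$ and $\LLL'(M)$. A $2$-simplex of $X(M)$ consists of $0$-cycles $x_0,x_1,x_2$, of elements $u_{kl}\in\LLL_1$ with $\partial u_{kl}=x_l-x_k$, and of $v\in\LLL_2$ with $\partial v=u_{12}-u_{02}+u_{01}$. We assign to it the number
\begin{equation}
\alpha\,:=\,\tfrac{1}{2}\big(\tau(u_{12},u_{01})+\theta(x_0+x_2,v)\big)\quad.
\end{equation}
This defines a normalized $2$-cocycle. Indeed, on a $3$-simplex with faces $v_{klr}$ and interior $w\in\LLL_3$, the $\tau$-terms in the coboundary of $2\alpha$ add up to
\[
\tau(u_{23},\partial v_{012})+\tau(u_{01},\partial v_{123})\,=\,-\theta(x_3-x_2,v_{012})-\theta(x_1-x_0,v_{123})\quad.
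\]
Together with the $\theta$-terms, this gives
\[
\theta(x_0+x_3,\,v_{123}-v_{023}+v_{013}-v_{012})\,=\,\theta(x_0+x_3,\partial w)\,=\,0\quad.
\]

For a simplicial set $Q$ over $X(M)$, let $\mathbf{LS}_\alpha(Q)$ be the category of {\em twisted local systems}. An object consists of a vector space for each vertex and an isomorphism $V_e$ from the target to the source of each edge $e$. We require that $V_e=\id$ for degenerate edges and that $V_{e_{01}}V_{e_{12}}=e^{i\alpha}\,V_{e_{02}}$ for all $2$-simplices.

\begin{lem}\label{lem:LS}
\begin{itemize}
\item[(a)] For regions $U\subseteq M$ we have $\MMMM(U)\cong\mathbf{LS}_\alpha(X(U))$. The right adjoints of the functors induced by inclusions are the restriction functors.
\item[(b)] The functor $\mathbf{LS}_\alpha$ sends colimits of spaces over $X(M)$ to bilimits, and $2$-connected maps to equivalences.
\item[(c)] The functors $X$ and $X'$ on $\Reg(M)$ are additive and have the time-slice property.
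\end{itemize}
\end{lem}
\begin{proof}
(a) The $2$-simplices with $v=0$ impose \eqref{eqn:Weyl}, and those with $u_{12}=0$ impose \eqref{eqn:Gauss}. Conversely, these two relations imply the relation for every $2$-simplex. The second statement holds for any co-continuous extension to presheaves.

(b) The cocycle $e^{i\alpha}$ defines a diagram of categories on $X(M)^\op$. It sends vertices to $\Vec_\bbC$, edges to the identity functor and $2$-simplices to scalars. The category $\mathbf{LS}_\alpha(Q)$ is the bilimit of its pullback to $Q$, which gives the first claim. For the second, compute the bilimit over the source of a map fiber by fiber. The bilimit of a constant diagram of ordinary categories over a simply connected space is its value.

(c) Additivity holds because all elements have compact support. The complexes $C$ and $\E$ have the time-slice property because Cauchy inclusions are homotopy equivalences. On $\YYY$, the maps $\dd:\YYY_0\to\YYY_1$, $\id:\YYY_1\to\YYY_2$ and $\delta:\YYY_2\to\YYY_3$ form a natural null-homotopy of $\Box$. For a Cauchy inclusion $U\subseteq U'$, the operator $\Box$ is injective on both complexes, and the inclusion induces an isomorphism between its cokernels by the usual time-slice property of wave operators. So $\Box$ is both bijective and null-homotopic on $\YYY(U')/\YYY(U)$, and this quotient is acyclic.
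\end{proof}

For the next two lemmas, fix $f\in\C$ and a Weiss diagram $\omega:I\to\Open(S)$. We abbreviate $X_f(O):=X(D_f(O))$ and $X'_f(O):=X'(D_f(O))$. Note that a cosheaf of Abelian groups need not satisfy Weiss descent as a functor to sets, as the example $C^\infty_c$ shows. The connectedness of $X'$ is essential in the following argument.

\begin{lem}\label{lem:neutral}
The map $Q:=\colim_i X'_f(\omega(i))\to X'(M)$ is $2$-connected.
\end{lem}
\begin{proof}
By partitions of unity, $\LLL'$ is a homotopy cosheaf on $M$. By Lemma \ref{lem:LS} (c) and Remark \ref{rem:cosheaf}, $\Gamma:=\LLL'\circ D_f$ is a homotopy cosheaf on $S$. In particular $\colim_i\Gamma(\omega(i))\simeq\Gamma(S)$. Since the homology of $\Gamma$ starts in degree $1$, $H_1\Gamma$ is a cosheaf of Abelian groups.

The counit $\bbZ[X'_f(O)]\to X'_f(O)$ gives a natural map $\epsilon$ from the reduced chains on $X'_f(O)$ to $\Gamma(O)$. On homology it is a left inverse of the Hurewicz map. It is therefore bijective on $H_1$ and surjective on $H_2$, so the homology of its cone starts in degree $3$. This property passes to colimits. As $I$ is weakly contractible, we conclude that
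\begin{equation}\label{eqn:epsilon}
\epsilon:H_1(Q)\to H_1\Gamma(S)\text{ is bijective}\quad,\qquad\epsilon:H_2(Q)\to H_2\Gamma(S)\text{ is surjective}\quad.
\end{equation}

The space $Q$ is connected. By van Kampen's theorem, $\Pi:=\pi_1(Q)$ is the colimit in groups of the $H_1\Gamma(\omega(i))$. Lemma \ref{lem:fragment} shows that $\Pi$ is Abelian, and that $\Lambda^2\Pi$ is generated by the images of the groups $\Lambda^2H_1\Gamma(\omega(k))$. By \eqref{eqn:epsilon}, our map is thus bijective on $\pi_1$.

Consider Hopf's exact sequence $\pi_2(Q)\to H_2(Q)\to\Lambda^2\Pi\to 0$, and its analog for each $X'_f(\omega(k))$. They show that $H_2(Q)$ is generated by spherical classes and by the images of the groups $H_2(X'_f(\omega(k)))$. The map $\epsilon$ sends the latter into the image of $H_2\Gamma(\omega(k))=\pi_2X'_f(\omega(k))$, which lies in the image of $\pi_2(Q)$. By \eqref{eqn:epsilon}, the map $\pi_2(Q)\to H_2\Gamma(S)=\pi_2X'(M)$ is surjective.
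\end{proof}

\begin{lem}\label{lem:charged}
The map $\colim_i X_f(\omega(i))\to X(M)$ is $2$-connected.
\end{lem}
\begin{proof}
We reduce to Lemma \ref{lem:neutral} by fixing the positions of the charges. By \eqref{eqn:ses} and Proposition \ref{prop:geometry} (a), there is a natural principal fibration $X_f(O)\to\bbZ[\Sing\,O]$ with connected structure group $X'_f(O)$. The functor $Y\mapsto\bbZ[Y]$ on spaces preserves sifted colimits. By (F2), $\bbZ[Y]\simeq\colim_{(T,q)}Y^T$, where the index category consists of the finite sets $T$ with charges $q\in\bbZ^T$. Colimits of spaces are stable under pullback, hence
\begin{equation}
X_f(O)\,\simeq\,\colim_{(T,q)}X_{q}(O)\quad,\qquad X_{q}(O)\,:=\,\Sing(O^T)\times_{\bbZ[\Sing\,O]}X_f(O)\quad,
\end{equation}
naturally in $O$. A colimit of $2$-connected maps is $2$-connected, so it suffices to prove the claim for each $X_{q}$.

Let $\mathcal{X}(O)\in\Shv(S^T)$ be the locally constant sheaf of sections of $X_q(O)\to\Sing(O^T)$, extended from $O^T$ to $S^T$ with empty stalks. It is functorial in $O$, and $\Sing\,\mathcal{X}(O)\simeq X_q(O)$ by the correspondence between locally constant sheaves on a manifold and spaces over its singular complex \cite[Section A.4]{HA}. By (F1), it suffices to show that $\colim_i\mathcal{X}(\omega(i))\to\mathcal{X}(S)$ is $2$-connected on the stalk at each $y\in S^T$.

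Let $Y\subseteq S$ be the finite set of entries of $y$. For $O\supseteq Y$, the stalk $\mathcal{X}(O)_y$ is a torsor under $X'_f(O)$, naturally in $O$. In particular it is non-empty and connected. The neighborhoods of $Y$ have a cofinal decreasing sequence, and the limit of a tower of non-empty connected spaces is non-empty. A point of $\lim_{O\supseteq Y}\mathcal{X}(O)_y$ trivializes all these torsors compatibly. It identifies the map on stalks with
\[
\colim_{i\,:\,Y\subseteq\omega(i)}X'_f(\omega(i))~\longrightarrow~X'(M)\quad.
\]
The restriction of $\omega$ to $\{i:Y\subseteq\omega(i)\}$ is again a Weiss diagram, so Lemma \ref{lem:neutral} applies.
\end{proof}

\begin{theo}\label{theo:Maxwell}
The Maxwell 2AQFT $\MMMM$ satisfies the time-slice axiom. For every $M\in\Loc$ and every basis $\D$ of cells in $M$, the canonical functor
\begin{equation}\label{eqn:Maxwelldescent}
\bicolim_{\und{U}\in\D^\otimes}\ \MMMM(U_1)\boxtimes\cdots\boxtimes\MMMM(U_n)~\longrightarrow~\MMMM(M)
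\end{equation}
is an equivalence. In particular, for the embedding $J:\ovr{\Loc_\diamond}\to\ovr{\Loc}$ of the spacetimes diffeomorphic to $\bbR^m$, the counit $J_!\,J^\ast(\MMMM)\to\MMMM$ is an equivalence of 2AQFTs.
\end{theo}
\begin{proof}
The time-slice axiom follows from Lemma \ref{lem:LS}. By Lemma \ref{lem:charged}, Lemma \ref{lem:LS} (c) and Corollary \ref{cor:Cauchy}, the map $\colim_{\und{U}}X(\und{U})\to X(M)$ is $2$-connected. Since $\bigotimes_i\WW(U_i)\cong\WW(\und{U})$, the terms in \eqref{eqn:Maxwelldescent} are the categories $\MMMM(\und{U})$. By Lemma \ref{lem:LS} (a) and (b), the right adjoint of \eqref{eqn:Maxwelldescent} is the restriction functor
\begin{equation}
\mathbf{LS}_\alpha(X(M))~\longrightarrow~\mathbf{LS}_\alpha\Big(\colim_{\und{U}}X(\und{U})\Big)\,\simeq\,\mathop{\mathrm{bilim}}_{\und{U}}\,\mathbf{LS}_\alpha(X(\und{U}))\quad,
\end{equation}
and it is an equivalence.
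\end{proof}

\subsection{Comparison with the universal algebra}
We can now determine exactly what is lost when one passes to gauge invariant observables before gluing.

\begin{cor}\label{cor:compare}
The canonical algebra map $J_!\,\pi(J^\ast\MMMM)(M)\to\pi\,J_!(J^\ast\MMMM)(M)$ is the map
\[
\Weyl(H_1\LLL'(M))~\longrightarrow~\Weyl(H_1\LLL(M))
\]
induced by \eqref{eqn:ses}. It is injective if and only if $H_2(M;\bbR)=0$, and surjective if and only if $H_1(M;\bbZ)=0$.
\end{cor}
\begin{proof}
The target is identified by Theorem \ref{theo:Maxwell}. For every region $U$, the space $X'(U)$ is connected and $\theta(0,-)=0$, so $\mathbf{LS}_\alpha(X'(U))\simeq\Mod_{\Weyl(H_1\LLL'(U))}$. On cells we have $H_1\LLL'=H_1\LLL$. Repeating the proof of Theorem \ref{theo:Maxwell} with Lemma \ref{lem:neutral} in place of Lemma \ref{lem:charged}, and using $J_!\,\iota\simeq\iota\,J_!$, we identify the source.

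From \eqref{eqn:ses} we obtain the exact sequence
\[
H_2(M;\bbZ)\longrightarrow H_1\LLL'(M)\longrightarrow H_1\LLL(M)\longrightarrow H_1(M;\bbZ)\longrightarrow 0\quad.
\]
The first map factors through $H_2(M;\bbR)\to H_1\LLL'(M)$, which is injective because $\kappa$ is zero on $H_2$. So the kernel of the middle map is the image of $H_2(M;\bbZ)$ in $H_2(M;\bbR)$. Both claims follow, since a Weyl algebra has a basis indexed by its group.
\end{proof}

The kernel and the cokernel in this sequence are the two defects of the universal algebra recalled in Section \ref{sec:intro}. The kernel imposes the integrality of the magnetic flux through closed surfaces, and the cokernel labels the Wilson loops around non-trivial cycles. By Theorem \ref{theo:Maxwell}, Fredenhagen's universal category derives both, together with the global Gauss law of Proposition \ref{prop:sectors}, from the theory on arbitrarily small diamonds.

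%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{\label{app:Cauchy}The space of Cauchy surfaces}
In this appendix we prove Proposition \ref{prop:geometry}. We use three standard properties of globally hyperbolic spacetimes \cite{ONeill,BGP}. The causal relation $\leq$ is closed. The set $J_M(K)\cap\{|t|\leq c\}$ is compact for compact $K$. The time separation $\ell(p,q)$ is finite and continuous, non-decreasing in $q$ along future directed causal curves, and positive exactly when $p\ll q$.

\begin{proof}[Proof of Proposition \ref{prop:geometry} (a)]
The complement of $D_f(O)$ is $J_M(A)$ for a closed subset $A\subseteq\Sigma_f$. This set is closed by the first two properties. Let $p\leq r\leq q$. If $r$ lies on or above $\Sigma_f$, then $J_M(r)\cap\Sigma_f\subseteq J_M^-(q)$, and otherwise $J_M(r)\cap\Sigma_f\subseteq J_M^+(p)$. Hence every union of sets $D_f(O)$ is causally convex.

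An inextendible causal curve of $M$ that meets $D_f(O)$ meets $\Sigma_f$ above $O$. By causal convexity, $\Sigma_f\cap(\bbR\times O)$ is thus a Cauchy surface of $D_f(O)$, and it lies in $N$. Finally, $N\subseteq\bbR\times O$, and $N$ deformation retracts onto this surface along the vertical lines.
\end{proof}

The set $\C$ contains the constants and is closed under the pointwise maximum $\vee$ and minimum $\wedge$. To see this, suppose that $p\leq q$ lie on the graph of $f\vee g$, say with $q\in\Sigma_f$. The point $p'$ of $\Sigma_f$ on the vertical line through $p$ satisfies $p'\leq p\leq q$. Acausality of $\Sigma_f$ gives $p'=q$ and hence $p=q$. The case of $f\wedge g$ is dual.

A {\em barrier} is a pair $B=(B^-,B^+)$ of disjoint closed subsets of $M$ such that $J_M^\pm(B^\pm)=B^\pm\subseteq J_M^\pm(K)$ for some compact $K$. Let $\C(B)$ be the set of $f\in\C$ for which $\Sigma_f$ misses $B^-\cup B^+$. Equivalently, $B^-$ lies strictly below and $B^+$ strictly above $\Sigma_f$. The existence statements in the next lemma are topological relatives of the extension theorems of Bernal and S\'anchez \cite{BS06}.

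\begin{lem}\label{lem:barrier}
For every barrier $B$, the set $\C(B)$ is open and contractible. Every finite acausal set $Y$ that is disjoint from $B^-\cup B^+$ lies on $\Sigma_f$ for some $f\in\C(B)$.
\end{lem}
\begin{proof}
Openness follows from the compactness of the sets $B^\pm\cap\{|t|\leq c\}$.

We show next that $\C(B)\neq\emptyset$. Choose $c>0$ with $|t|<c$ on $K$. For each point $b$ of the compact set $B^+\cap\{t\leq c\}$, choose $b'\ll b$ outside of $B^-$. The function $\min(1,\ell(b',-))$ is continuous, non-decreasing along future directed causal curves, positive at $b$ and zero on $B^-$. Some finite positive linear combination $\varphi$ of these functions is at least $2c$ on $B^+\cap\{t\leq c\}$. Then $t-c+\varphi$ is strictly increasing along future directed causal curves, negative on $B^-$ and positive on $B^+$. Since $\varphi$ is bounded, its zero set is the graph of a function $f_0\in\C(B)$.

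For $f\in\C(B)$ and $s\in[-\infty,\infty]$, consider
\begin{equation}
f\vee(f_0\wedge s)\qquad\text{and}\qquad f_0\vee(f\wedge s)\quad.
\end{equation}
These functions belong to $\C$ and lie between $f\wedge f_0$ and $f\vee f_0$, so they belong to $\C(B)$. They depend continuously on $(f,s)$, also at $s=\pm\infty$, because the supremum norm is locally bounded on $\C$. The first is a homotopy from the identity of $\C(B)$ to the map $f\mapsto f\vee f_0$. The second is a homotopy from the constant map $f_0$ to the same map. Hence $\C(B)$ is contractible.

For the last claim we may assume $Y\neq\emptyset$. Given $y=(t_y,x_y)\in Y$, consider the barrier $B_y:=(B^-,\,B^+\cup J_M^+(Y\setminus\{y\}))$. Neither of its members contains $y$. It therefore remains a barrier if we add $J_M^-(y)$ to the first member, or if we add $J_M^+(y)$ to the second. So the connected set $\C(B_y)$ contains a function with $f(x_y)>t_y$ and a function with $f(x_y)<t_y$. It then contains a function $f_y$ with $f_y(x_y)=t_y$. The graph of $f_y$ passes below all other points of $Y$, hence $f=\bigvee_{y\in Y}f_y$ has the required properties.
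\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry} (b) and (c)]
Set $B^\pm:=J_M^\pm(K)\setminus U$. These sets are closed. Causal convexity of $U$ implies that they are disjoint and that $J_M^\pm(B^\pm)=B^\pm$. Thus $B$ is a barrier with $\C(B)=\C(K,U)$, and Lemma \ref{lem:barrier} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}
\small

\bibitem{ACP} K.~Arakawa, V.~Carmona and F.~Pratali, ``Relative dendroidal Rezk nerve and applications,'' arXiv:2606.11895.

\bibitem{AF} D.~Ayala and J.~Francis, ``Factorization homology of topological manifolds,'' J.\ Topol.\ \textbf{8} (2015).

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, {\it Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society (2007).

\bibitem{BeSS} C.~Becker, A.~Schenkel and R.~J.~Szabo, ``Differential cohomology and locally covariant quantum field theory,'' Rev.\ Math.\ Phys.\ \textbf{29} (2017), arXiv:1406.1514.

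\bibitem{BBS} M.~Benini, S.~Bruinsma and A.~Schenkel, ``Linear Yang-Mills theory as a homotopy AQFT,'' Commun.\ Math.\ Phys.\ \textbf{378} (2020).

\bibitem{BCS} M.~Benini, V.~Carmona and A.~Schenkel, ``Prefactorization algebras of superselection sectors,'' arXiv:2604.24865.

\bibitem{BPSW} M.~Benini, M.~Perin, A.~Schenkel and L.~Woike, ``Categorification of algebraic quantum field theories,'' Lett.\ Math.\ Phys.\ \textbf{111} (2021), arXiv:2003.13713.

\bibitem{BPS} M.~Benini, J.~P.~Pridham and A.~Schenkel, ``Quantization of derived cotangent stacks and gauge theory on directed graphs,'' Adv.\ Theor.\ Math.\ Phys.\ \textbf{27} (2023).

\bibitem{BSreview} M.~Benini and A.~Schenkel, ``Operads, homotopy theory and higher categories in algebraic quantum field theory,'' arXiv:2305.03372.

\bibitem{BSS} M.~Benini, A.~Schenkel and R.~J.~Szabo, ``Homotopy colimits and global observables in Abelian gauge theory,'' Lett.\ Math.\ Phys.\ \textbf{105} (2015), arXiv:1503.08839.

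\bibitem{BSW} M.~Benini, A.~Schenkel and L.~Woike, ``Homotopy theory of algebraic quantum field theories,'' Lett.\ Math.\ Phys.\ \textbf{109} (2019), arXiv:1805.08795.

\bibitem{BZBJ} D.~Ben-Zvi, A.~Brochier and D.~Jordan, ``Integrating quantum groups over surfaces,'' J.\ Topol.\ \textbf{11} (2018).

\bibitem{BZFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, ``Integral transforms and Drinfeld centers in derived algebraic geometry,'' J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010).

\bibitem{BS05} A.~N.~Bernal and M.~S\'anchez, ``Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes,'' Commun.\ Math.\ Phys.\ \textbf{257} (2005).

\bibitem{BS06} A.~N.~Bernal and M.~S\'anchez, ``Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions,'' Lett.\ Math.\ Phys.\ \textbf{77} (2006).

\bibitem{BCJF} M.~Brandenburg, A.~Chirvasitu and T.~Johnson-Freyd, ``Reflexivity and dualizability in categorified linear algebra,'' Theory Appl.\ Categ.\ \textbf{30} (2015).

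\bibitem{BR} R.~Brunetti and G.~Ruzzi, ``Quantum charges and spacetime topology: The emergence of new superselection sectors,'' Commun.\ Math.\ Phys.\ \textbf{287} (2009).

\bibitem{BCRV} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, ``The universal algebra of the electromagnetic field III. Static charges and emergence of gauge fields,'' arXiv:2111.01538.

\bibitem{CG} K.~Costello and O.~Gwilliam, {\it Factorization algebras in quantum field theory, Volume 1}, Cambridge University Press (2017).

\bibitem{DL} C.~Dappiaggi and B.~Lang, ``Quantization of Maxwell's equations on curved backgrounds and general local covariance,'' Lett.\ Math.\ Phys.\ \textbf{101} (2012).

\bibitem{Deligne} P.~Deligne, ``Cat\'egories tannakiennes,'' in: {\it The Grothendieck Festschrift, Volume II}, Birkh\"auser (1990).

\bibitem{DI} D.~Dugger and D.~C.~Isaksen, ``Topological hypercovers and $\mathbb{A}^1$-realizations,'' Math.\ Z.\ \textbf{246} (2004).

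\bibitem{FL} C.~J.~Fewster and B.~Lang, ``Dynamical locality of the free Maxwell field,'' Ann.\ Henri Poincar\'e \textbf{17} (2016).

\bibitem{Fre} K.~Fredenhagen, ``Generalizations of the theory of superselection sectors,'' in: {\it The algebraic theory of superselection sectors}, World Scientific (1990).

\bibitem{HLZ} F.~R.~Harvey, H.~B.~Lawson and J.~Zweck, ``The de Rham-Federer theory of differential characters and character duality,'' Amer.\ J.\ Math.\ \textbf{125} (2003).

\bibitem{Isham} C.~J.~Isham, ``Twisted quantum fields in a curved space-time,'' Proc.\ Roy.\ Soc.\ London A \textbf{362} (1978).

\bibitem{HTT} J.~Lurie, {\it Higher topos theory}, Princeton University Press (2009).

\bibitem{HA} J.~Lurie, {\it Higher algebra} (2017).

\bibitem{Marin} A.~Mar\'in-Salvador, ``Balanced tensor categories of representations of fixed-points conformal nets,'' arXiv:2606.06402.

\bibitem{Montgomery} S.~Montgomery, {\it Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Mathematics \textbf{818}, Springer (1980).

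\bibitem{Mueger} M.~M\"uger, ``Conformal orbifold theories and braided crossed $G$-categories,'' Commun.\ Math.\ Phys.\ \textbf{260} (2005).

\bibitem{ONeill} B.~O'Neill, {\it Semi-Riemannian geometry}, Academic Press (1983).

\end{thebibliography}

\end{document}
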